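\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{mathtools}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand\R{\mathbb{R}}
\newcommand\mS{\mathbb{S}}
\newcommand\CK{\mathcal{K}}
\newcommand\CO{\mathcal{O}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\bd}{bd}
\newcommand\gauge[1]{\| #1 \|}
\newcommand\upmean[3]{\overline{M}_{#1}(#2,#3)}
\newcommand\lowmean[3]{\underline{M}_{#1}(#2,#3)}

\title[Equality Between $p$-Means of Convex Bodies]
{$p$-Means of Convex Bodies: An Elementary Proof of the Equality Case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brandenberg and Grundbacher showed that the lower $p$-mean of two convex bodies lies in their upper $p$-mean, and that for finite $p$ and dimension at least two the means agree only for dilates. We give a short proof of this theorem that uses no polarity, differentiation, or integration. Its main step follows the two gauge functions along a subdivided segment, forward for one body and backward for the other, so that the unknown normal vectors cancel to first order. We also shorten the proof of their stability theorem for means with different values of $p$.
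\end{abstract}

\maketitle

\section{Introduction and Results}

Firey \cite{Fipolar,Fip} carried the power means of positive numbers over to convex bodies in two ways, by averaging support functions and by averaging gauge functions. Each construction preserves convexity only for a restricted range of exponents, and neither range contains the geometric mean. In their work on the log-Brunn--Minkowski inequality, B\"or\"oczky, Lutwak, Yang, and Zhang \cite{BoLuYaZh} extended the first construction by intersecting halfspaces. Brandenberg and Grundbacher \cite{BrGr} extended the second by taking convex hulls, and compared the two families for all exponents.

We need some notation to state their results. Let $\CK^n_0$ be the family of compact convex subsets of $\R^n$ having $0$ as an interior point, and let $\mS$ be the Euclidean unit sphere. A body $C \in \CK^n_0$ has the \emph{support function} $h_C(a) \coloneqq \max \{ a^T x : x \in C \}$ and the \emph{gauge function} $\gauge{x}_C \coloneqq \min \{ \lambda \geq 0 : x \in \lambda C \}$. Two bodies $K,L$ are \emph{dilates} if $K = \lambda L$ for some $\lambda > 0$. For $s,t > 0$ and real $p \neq 0$, we put
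\[
    m_p(s,t) \coloneqq \left( \frac{s^p + t^p}{2} \right)^{1/p},
\]
and we let $m_{-\infty}$, $m_0$, and $m_\infty$ be the minimum, the geometric mean, and the maximum.

\begin{definition}
\label{def:means}
For $K,L \in \CK^n_0$ and $p \in [-\infty,\infty]$, the \emph{upper} and \emph{lower $p$-means} are
\begin{align*}
    \upmean{p}{K}{L}
    & \coloneqq \{ x \in \R^n : a^T x \leq m_p(h_K(a),h_L(a)) \text{ for all } a \in \mS \}, \\
    \lowmean{p}{K}{L}
    & \coloneqq \conv \{ m_p(\gauge{v}_K^{-1},\gauge{v}_L^{-1}) \, v : v \in \mS \}.
\end{align*}
\end{definition}

Our main purpose is a simpler proof of the following theorem.

\begin{theorem}[{\cite[Theorem~1.2]{BrGr}}]
\label{thm:same_p}
For all $K,L \in \CK^n_0$ and $p \in [-\infty,\infty]$,
\[
    \lowmean{p}{K}{L} \subset \upmean{p}{K}{L}.
\]
The two means coincide exactly when $n = 1$, or $p = \pm\infty$, or $K$ and $L$ are dilates.
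\end{theorem}

The difficulty is to show that equality forces dilates. The proof in \cite{BrGr} first describes the normal cones at common boundary points of the two means \cite[Lemma~4.1]{BrGr}, extending an observation of Milman and Rotem for $p = 0$ \cite[Proposition~15]{MiRo}. It follows that $K$ and $L$ have parallel supporting hyperplanes at their boundary points on each ray from the origin. Such bodies are then shown to be dilates \cite[Theorem~5.1]{BrGr}. For this, a Lipschitz curve is projected onto both boundaries, the projections are differentiated almost everywhere, and the fundamental theorem of calculus for the Lebesgue integral is applied. The case $L = -K$ of this second step goes back to Hammer \cite{Ha}, and Semenov \cite{Se} proved a related statement for the Gauss image problem. Its additive analog, on convex functions with intersecting subdifferentials, is proved in \cite{GrNi}, also by differentiation.

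We keep the reduction to parallel supporting hyperplanes from \cite{BrGr}. Only one implication of their lemma is needed, and their argument for it condenses to one application of the triangle inequality. The second step is where our proof differs: the analysis is replaced by the identity $(1+t)(1-t) = 1-t^2$ and a telescoping product. Combining subgradient inequalities along a finite chain is a classical device (cf.~\cite[Section~24]{Ro}). Here we run through the chain in opposite directions for the two bodies. As a result, we never compare normal vectors at different points, and corners or flat pieces of the boundaries need no attention.

For different exponents, equality of the means forces $K = L$, and \cite{BrGr} gives a stable form of this fact. It is expressed through the \emph{covering radius} and the \emph{covering distance} of $K,L \in \CK^n_0$,
\[
    R_0(K,L) \coloneqq \min \{ \lambda \geq 0 : K \subset \lambda L \},
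    \qquad
    R_0^{\max}(K,L) \coloneqq \max \{ R_0(K,L), R_0(L,K) \}.
\]
To cover all equality cases between the means, we include a short proof of this result too.

\begin{theorem}[{\cite[Theorem~1.4]{BrGr}}]
\label{thm:stability}
Let $K,L \in \CK^n_0$ and $-\infty \leq p < q \leq \infty$. Let $M_p$ be either $p$-mean and $M_q$ either $q$-mean, and put
\[
    R \coloneqq R_0^{\max}(K,L), \quad
    \varepsilon \coloneqq R_0^{\max}(M_p(K,L),M_q(K,L)) - 1, \quad
    \Phi(t) \coloneqq \frac{m_q(t,1)}{m_p(t,1)}.
\]
\begin{enumerate}[(i)]
\item Let $p$ and $q$ be finite, $\delta \in [0,1)$, and $c \coloneqq 1 + \frac{\delta}{\max\{|p|,|q|\} + 3/2}$. If $\varepsilon \leq \Phi(c) - 1$, then
\[
    R \leq 1 + \sqrt{\frac{8 \varepsilon}{(1-\delta)(q-p)}}.
\]
On the other hand, for every $c' \geq 1$ some pair of bodies in $\CK^n_0$ has $\varepsilon = \Phi(c') - 1$ and $R \geq 1 + \sqrt{8\varepsilon/(q-p)}$.
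\item If exactly one of $p$ and $q$ is infinite, then $R = 1 + 2\varepsilon + \CO(\varepsilon^2)$ as $\varepsilon \to 0$, with an error term independent of $K$, $L$, and $n$.
\item If both are infinite, then $R = 1 + \varepsilon$.
\end{enumerate}
\end{theorem}

The paper is organized as follows. Section~\ref{sec:prelim} lists the basic facts we use. Section~\ref{sec:equality} contains the whole proof of Theorem~\ref{thm:same_p}, and Section~\ref{sec:radii} that of Theorem~\ref{thm:stability}. No result of \cite{BrGr} is assumed. The results of that paper on polytopes and on general upper bounds for covering radii are neither needed nor reproved.

\section{Preliminaries}
\label{sec:prelim}

For $C \in \CK^n_0$, the functions $h_C$ and $\gauge{\cdot}_C$ are continuous, positively homogeneous, subadditive, and positive away from $0$, and
\[
    C = \{ x : \gauge{x}_C \leq 1 \} = \{ x : a^T x \leq h_C(a) \text{ for all } a \in \mS \}
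\]
(see \cite[Section~1.7]{Sch}). In particular,
\begin{equation}
\label{eq:basic}
    a^T x \leq h_C(a) \gauge{x}_C \qquad \text{for all } a,x \in \R^n.
\end{equation}

The mean $m_p(s,t)$ is symmetric, continuous, and positively homogeneous in $(s,t)$. It is non-decreasing in $p$, $s$, and $t$, and strictly increasing in $s$ and in $t$ when $p$ is finite.

Given $K$, $L$, and $p$, we abbreviate
\[
    h \coloneqq m_p(h_K,h_L)
    \qquad \text{and} \qquad
    G \coloneqq \{ u \neq 0 : m_p(\gauge{u}_K^{-1},\gauge{u}_L^{-1}) = 1 \}.
\]
By homogeneity, $G$ meets every ray from the origin exactly once and is the set whose convex hull is taken in Definition~\ref{def:means}. Thus $\lowmean{p}{K}{L} = \conv(G)$, and this set contains $0$.

\section{Equality Between Upper and Lower \texorpdfstring{$p$}{p}-Means}
\label{sec:equality}

We call $a \in \mS$ a \emph{common normal} of $K$ and $L$ in the direction $z \neq 0$ if \eqref{eq:basic} is an equality at $z$ for both bodies, that is,
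\[
    a^T z = h_K(a) \gauge{z}_K = h_L(a) \gauge{z}_L.
\]
Geometrically, $a$ is then an outer normal of $K$ at $z/\gauge{z}_K$ and of $L$ at $z/\gauge{z}_L$. We begin with the new proof of the characterization of dilates from \cite[Theorem~5.1]{BrGr}.

\begin{lemma}
\label{lem:dilates}
Let $n \geq 2$. If $K,L \in \CK^n_0$ have a common normal in every direction, then they are dilates.
\end{lemma}

\begin{proof}
Let $a$ be a common normal in the direction $z$, let $w \in \R^n$, and put $t \coloneqq a^T w / a^T z$. Dividing \eqref{eq:basic} by $a^T z = h_K(a) \gauge{z}_K = h_L(a) \gauge{z}_L > 0$ gives
\begin{equation}
\label{eq:step}
    \frac{\gauge{z+w}_K}{\gauge{z}_K} \geq 1 + t,
    \qquad
    \frac{\gauge{z-w}_L}{\gauge{z}_L} \geq 1 - t,
    \qquad
    |t| \leq \frac{\max \{ \gauge{w}_K, \gauge{-w}_K \}}{\gauge{z}_K}.
\end{equation}

Now fix a segment $[x,y]$ that avoids $0$. For an integer $N \geq 2$, let $w \coloneqq (y-x)/N$ and $z^k \coloneqq x + kw$. Since $\gauge{\cdot}_K$ has a positive minimum on $[x,y]$, the last bound in \eqref{eq:step} yields $|t| \leq \gamma/N$ for all $z \in [x,y]$, with $\gamma$ independent of $z$ and $N$. For $N > \gamma$, we may therefore multiply the first two bounds at $z = z^k$ to get
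\[
    \frac{\gauge{z^{k+1}}_K}{\gauge{z^k}_K} \cdot \frac{\gauge{z^{k-1}}_L}{\gauge{z^k}_L}
    \geq 1 - t^2
    \geq 1 - \frac{\gamma^2}{N^2}
    \qquad (k = 1, \ldots, N-1).
\]
The product of these inequalities telescopes to
\[
    \frac{\gauge{y}_K}{\gauge{x+w}_K} \cdot \frac{\gauge{x}_L}{\gauge{y-w}_L}
    \geq \left( 1 - \frac{\gamma^2}{N^2} \right)^{N-1}
    \geq 1 - \frac{\gamma^2}{N}.
\]
Letting $N \to \infty$, we obtain $\gauge{y}_K / \gauge{y}_L \geq \gauge{x}_K / \gauge{x}_L$, and exchanging $x$ and $y$ gives equality. As $n \geq 2$, any two non-zero points are joined by at most two segments avoiding $0$. Hence $\gauge{\cdot}_K / \gauge{\cdot}_L$ is constant, so $K$ and $L$ are dilates.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:same_p}]
Let $u \in G$ and $a \in \mS$ with $a^T u > 0$. By \eqref{eq:basic},
\begin{equation}
\label{eq:inclusion}
    a^T u
    = m_p \left( \frac{a^T u}{\gauge{u}_K}, \frac{a^T u}{\gauge{u}_L} \right)
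    \leq m_p(h_K(a),h_L(a))
    = h(a).
\end{equation}
The bound $a^T u \leq h(a)$ is trivial if $a^T u \leq 0$. Thus the convex set $\upmean{p}{K}{L}$ contains $G$, and hence $\lowmean{p}{K}{L}$.

Suppose that the two means coincide, that $p$ is finite, and that $n \geq 2$. Given $z \neq 0$, let $a \in \mS$ maximize $a^T z / h(a)$, and rescale $z$ so that this positive maximum is $1$. Then $z$ lies in $\upmean{p}{K}{L} = \conv(G)$, so it is a convex combination $\sum_i \lambda_i u^i$ of points $u^i \in G$ with all $\lambda_i > 0$. Since $a^T z = h(a)$, every $u^i$ gives equality in \eqref{eq:inclusion}. By the strict monotonicity of $m_p$, this means that $a$ is a common normal in the direction of every $u^i$. For $C \in \{K,L\}$, the triangle inequality now shows
\[
    h_C(a) \gauge{z}_C
    \leq \sum_i \lambda_i \, h_C(a) \gauge{u^i}_C
    = \sum_i \lambda_i \, a^T u^i
    = a^T z.
\]
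Together with \eqref{eq:basic}, this makes $a$ a common normal in the direction $z$. By Lemma~\ref{lem:dilates}, $K$ and $L$ are dilates.

It remains to check that the means agree in the listed cases.
\begin{itemize}
\item If $K = [-s,s']$ and $L = [-t,t']$, both means are $[-m_p(s,t), m_p(s',t')]$.
\item If $K = \lambda L$, then $h = m_p(\lambda,1) h_L$ and $G = m_p(\lambda,1) \bd(L)$, so both means are $m_p(\lambda,1) L$.
\item If $p = -\infty$, then $h = \min \{ h_K, h_L \}$ and $G = \bd(K \cap L)$, so both means are $K \cap L$.
\item If $p = \infty$, then $h = h_{\conv(K \cup L)}$ and $\bigcup_{u \in G} [0,u] = K \cup L$, so both means are $\conv(K \cup L)$. \qedhere
\end{itemize}
\end{proof}

\section{Covering Radii and Stability}
\label{sec:radii}

We turn to Theorem~\ref{thm:stability} and keep its notation, writing $M_r$ for $M_r(K,L)$. In \cite{BrGr}, the inequality below is deduced from upper bounds on covering radii, which in turn rest on polarity and a lemma about intersections of halfspaces. We instead evaluate all means on one ray, where $K$ and $L$ differ most.

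\begin{lemma}
\label{lem:ray}
We have $\Phi(R) \leq 1 + \varepsilon$. Equality holds if $K$ and $L$ are dilates, if $p = -\infty$, or if $q = \infty$.
\end{lemma}

\begin{proof}
By definition, both types of means are symmetric and non-decreasing in the two bodies, and non-decreasing in the exponent. For $C \in \{K,L\}$, the other body lies between $R^{-1} C$ and $RC$. The formula for the means of dilates therefore gives
\begin{equation}
\label{eq:sandwich}
    m_r(R^{-1},1) \, C \subset M_r \subset m_r(R,1) \, C
    \qquad (r \in \{p,q\}).
\end{equation}
Note that $R_0(A,B) = \max_{x \in \mS} \gauge{x}_B / \gauge{x}_A$ for $A,B \in \CK^n_0$. Hence $R \geq 1$ and, after exchanging $K$ and $L$ if necessary, some $x$ satisfies $\gauge{x}_L = 1$ and $\gauge{x}_K = R^{-1}$. The point $m_r(R,1) x$ belongs to $\lowmean{r}{K}{L} \subset M_r$ by definition, and it lies on the boundary of $m_r(R,1) L \supset M_r$. Thus $\gauge{x}_{M_r} = 1/m_r(R,1)$, and
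\[
    1 + \varepsilon \geq R_0(M_q,M_p) \geq \frac{\gauge{x}_{M_p}}{\gauge{x}_{M_q}} = \Phi(R).
\]

For equality, it suffices to have $M_p \subset M_q \subset \Phi(R) M_p$. If $K = RL$, this follows from $M_r = m_r(R,1) L$. If $p = -\infty$, then $M_p = K \cap L$ and $\Phi(R) = m_q(R,1)$, and we use the right inclusion in \eqref{eq:sandwich}. If $q = \infty$, then $M_q = \conv(K \cup L)$ and $\Phi(R) = 1/m_p(R^{-1},1)$, and we use the left one.
\end{proof}

What is left concerns a function of one variable. As in \cite[Lemma~6.4]{BrGr}, we apply the mean value theorem in the exponent, but we estimate the resulting expression directly.

\begin{proof}[Proof of Theorem~\ref{thm:stability}]
For (i), let $\mu \coloneqq \max \{ |p|, |q| \}$ and $t > 1$. For every real $r$, we have $\frac{d}{dt} \ln m_r(t,1) = \frac{1}{t(1+t^{-r})}$. The mean value theorem thus provides some $r \in (p,q)$ with
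\[
    \Phi'(t)
    = \frac{\Phi(t)}{t} \left( \frac{1}{1+t^{-q}} - \frac{1}{1+t^{-p}} \right)
    = (q-p) \, \frac{\Phi(t)}{t} \cdot \frac{\ln t}{(t^{r/2} + t^{-r/2})^2}
    > 0.
\]
We insert the bounds
\[
    1 \leq \Phi(t) \leq t,
    \qquad
    4 \leq (t^{r/2} + t^{-r/2})^2 \leq 4 t^\mu,
    \qquad
    \frac{2(t-1)}{t+1} \leq \ln t \leq t-1.
\]
Since $1 + s \leq e^s$ gives $\frac{t+1}{2} \, t^{\mu+1} \leq e^{(\mu+3/2)(t-1)}$, the result is
\begin{equation}
\label{eq:derivative}
    e^{-(\mu+3/2)(t-1)} \, \frac{q-p}{4} (t-1)
    \leq \Phi'(t)
    \leq \frac{q-p}{4} (t-1).
\end{equation}
If $\varepsilon \leq \Phi(c) - 1$, then $\Phi(R) \leq \Phi(c)$ by Lemma~\ref{lem:ray}, and so $R \leq c$. On $[1,c]$, the exponential factor in \eqref{eq:derivative} is at least $e^{-\delta} \geq 1 - \delta$. Integrating over $[1,R]$ and using $\Phi(1) = 1$, we get
\[
    \varepsilon \geq \Phi(R) - 1 \geq (1-\delta) \frac{q-p}{8} (R-1)^2,
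\]
which is the claimed estimate. For $K = c'L$, we have $R = c'$, and Lemma~\ref{lem:ray} and the upper bound in \eqref{eq:derivative} give $\varepsilon = \Phi(c') - 1 \leq \frac{q-p}{8} (R-1)^2$. This proves (i).

In (ii) and (iii), Lemma~\ref{lem:ray} shows $1 + \varepsilon = \Phi(R) = m_r(R,1)$, where $r = q$ if $p = -\infty$ and $r = -p$ if $q = \infty$. For $r = \infty$, this is (iii). For finite $r$, we obtain $R = (2(1+\varepsilon)^r - 1)^{1/r}$, or $R = (1+\varepsilon)^2$ if $r = 0$. These functions of $\varepsilon$ depend only on $r$ and are smooth near $0$, with value $1$ and derivative $2$ there. This proves (ii).
\end{proof}

\end{document}
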